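\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bs}{\beta_\star}
\newcommand{\tb}{\tilde\beta}
\newcommand{\ts}{\tilde s}
\newcommand{\Xj}{X_{\bullet j}}
\newcommand{\Op}{O_\prec}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\sm}{\mathsf m}
\newcommand{\sv}{\mathsf v}
\newcommand{\sg}{\mathsf g}
\newcommand{\sr}{\mathsf r}
\newcommand{\sk}{\mathsf k}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\KL}{KL}
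\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\Ent}{Ent}

\title{Posterior Marginals of Growing Dimension in High-Dimensional GLMs with Arbitrary Log-Concave Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the posterior of a generalized linear model with Gaussian covariates when the number of features is proportional to the sample size $n$. S\'aenz and Sur showed that a fixed number of coordinates of a posterior sample converge in distribution to Gaussian tilts of the prior. They assume a smooth, strongly log-concave prior, a smooth link, a moment bound on the posterior, and uniqueness of the solution of a fixed point system. We allow any log-concave prior and any measurable link, and we prove the moment bound and the uniqueness. We then determine how many coordinates can be described at once. Outside a degenerate noiseless case, the relative entropy of a $k$-dimensional marginal from the product of tilts has order exactly $k^2/n$ for $2\le k\le\sqrt n$, and is $O(k/n)$ for every $k$ once both measures are averaged over the data. The approximation thus holds given the data if and only if $k=o(\sqrt n)$. On average it holds for all $k=o(n)$, a range that cannot be enlarged in general. The tilt is centered at a debiased posterior mean, which yields confidence intervals.
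\end{abstract}

\section{Introduction}

The frequentist behavior of Bayesian regression is well understood when the dimension $p$ grows slowly with the sample size $n$ \cite{Gho}, and when the signal is very sparse \cite{CSV}. In both cases the posterior contracts. The proportional regime $p/n\to\kappa\in(0,\infty)$ is different. The maximum likelihood estimate is biased there \cite{SC}, and each coordinate keeps a posterior variance of order one. Precise results in this regime were first obtained for a correctly specified prior and likelihood \cite{BKMMZ}, and later for misspecified linear models \cite{BCPS,FKLLS}.

For misspecified generalized linear models (GLMs), S\'aenz and Sur \cite[Theorem 2]{SS} proved that finitely many coordinates of a posterior sample are asymptotically independent, with laws
\begin{equation}\label{eq:intro}
 \propto\ \exp\Big\{-\frac{(b-\alpha\beta_{\star,j}-\sigma Z_j)^2}{2v}\Big\}\,\mu(db).
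\end{equation}
Here $\mu$ is the prior, $\bs$ is the signal, the $Z_j$ are standard Gaussian, and $(\alpha,\sigma,v)$ comes from a system of six equations. Their theorem assumes that this system has only one solution and that the fitted values have bounded posterior moments. It also needs a smooth, strongly log-concave prior and an outcome that is a smooth function of the true linear predictor. The convergence is in distribution, averaged over the data, with no rate. Our contributions are as follows.

\begin{enumerate}
\item We prove that the fixed point system has exactly one solution (Theorem \ref{thm:unique}). We obtain \eqref{eq:intro} for every log-concave prior and every measurable link, with no assumption on the posterior (Corollary \ref{cor:fixed}). Laplace priors, uniform priors and discrete outcomes are covered directly.
\item Given the data, the marginal of $2\le k\le\sqrt n$ coordinates is at relative entropy of order $k^2/n$ from the product of tilts (Theorem \ref{thm:quenched}). The lower bound holds in every model and against every product measure. So the approximation is valid exactly when $k=o(\sqrt n)$.
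\item After averaging over the data, which is the sense of convergence in \cite{SS}, the relative entropy is $O(k/n)$ for all $k\le p$ (Theorem \ref{thm:annealed}). This gives convergence in total variation for $k=o(n)$. In the Gaussian linear model no larger range is possible.
\item We compute the center and the variance of the tilt from the posterior itself (Theorem \ref{thm:data}). This gives a centering estimator and intervals with frequentist coverage, both of which are asked for in \cite{SS}.
\end{enumerate}
The rates above are weaker in one degenerate noiseless case; see Remark \ref{rem:degenerate}.

Several works treat neighboring questions. Wee and Tatikonda \cite{WT} prove asymptotic independence of a fixed number of spins given the disorder, in models that include the Shcherbina--Tirozzi model \cite[Chapter 3]{Tal}. That model has a Gaussian prior and no signal. Its free energy was recently found by Camilli, Contucci and Mingione \cite{CCM} without assuming uniqueness of the fixed point. Mordecki, Rahman and S\'aenz \cite{MRS} develop the method of \cite{SS} for one spin of the Sherrington--Kirkpatrick model. Zou and Reeves \cite{ZR} compare posterior risks and variances with those of Gaussian models. For mean-field models without disorder, the range $k=o(n)$ is due to Ben Arous and Zeitouni \cite{BZ}. The fixed point systems of M-estimators are treated by convexity in \cite{BK}. We know of no earlier uniqueness theorem for the present system, and of no result for growing $k$ in the setting of \cite{SS}.

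Our proofs use Gaussian integration by parts under the full posterior in place of leave-one-out posteriors. We take this idea from Chatterjee's work on spin glasses \cite{Cha} and from the work of Bellec and Zhang on debiasing \cite{BeZ}. Theorem \ref{thm:data} is a Bayesian counterpart of Bellec's adjustments for M-estimators \cite{Bel}. Two further ingredients are a dimension-free Poincar\'e inequality for the posterior and a one-dimensional transport inequality that makes the fixed point system monotone.

Section \ref{sec:setup} gives the setup, and Section \ref{sec:results} the results and examples. Section \ref{sec:outline} explains the argument and states the key propositions. Section \ref{sec:discussion} lists what remains open. All proofs are in the appendices.

\section{Formal Setup}\label{sec:setup}

Let $p=p(n)$ satisfy $p/n\to\kappa\in(0,\infty)$. The design $X\in\R^{n\times p}$ has i.i.d.\ rows $X_i\sim\mathcal N(0,I/n)$, and its columns are written $\Xj$. The outcomes are
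\[
 y_i=f(X_i^\top\bs,e_i),
\]
where $\bs\in\R^p$ is deterministic, the $e_i$ are i.i.d.\ uniform on $[0,1]$ and independent of $X$, and $f$ is measurable. The statistician uses a prior $\mu$ on each coordinate and a negative log-likelihood $\ell(y,t)$, which need not be related to $f$. With $\ell_i=\ell(y_i,\cdot)$, the posterior is
\[
 \Pi(db)\propto\exp\Big\{-\sum_{i\le n}\ell_i(X_i^\top b)\Big\}\,\mu^{\otimes p}(db).
\]
We write $\beta$ for a sample from $\Pi$ and $\av\cdot$ for the expectation under $\Pi$. The symbol $\E$ averages over all randomness. For $S\subseteq[p]$, let $\Pi_S$ be the law of $\beta_S$ given the data, and let $\bar\Pi_S=\E\Pi_S$ be its unconditional law. We set
\begin{gather*}
 \theta_\star=X\bs,\qquad\theta=X\beta,\qquad s=(-\ell_i'(\theta_i))_{i\le n},\qquad D=\mathrm{diag}(\ell_i''(\theta_i)),\\
 m=\av\beta,\qquad g=\av s,\qquad\tb=\beta-m,\qquad\ts=s-g.
\end{gather*}
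The Euclidean and Hilbert--Schmidt norms are written $|\cdot|$, and the operator norm $\|\cdot\|$. The squared Hellinger distance is $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. Recall that $H^2\le\min(\KL,2\TV)$ and $2\TV^2\le\KL$.

\subsection{Assumptions on prior, likelihood and signal}

\begin{hypothesis}\label{hyp}
For some $K<\infty$ the following hold.
\begin{enumerate}[(i)]
\item The prior has a log-concave density $e^{-U}$, where $U$ may take the value $+\infty$.
\item Each $\ell(y,\cdot)$ is non-negative and $\mathcal C^3$, with $0\le\ell''\le K$ and $|\ell'''|\le K$. For every $M$, the function $\ell''(y,t)$ is bounded away from zero on $\{\ell(y,0)\le M,\ |t|\le M\}$.
\item We have $\|\bs\|_\infty\le K$, and $\pi_n=p^{-1}\sum_j\delta_{\beta_{\star,j}}$ converges weakly to some $\pi\ne\delta_0$.
\item For every $q\geq1$, $\sup_n\E\,\ell(y_1,0)^q<\infty$.
\end{enumerate}
\end{hypothesis}

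Hypothesis \ref{hyp} is in force throughout, and $n$ is taken large. The constants $c,C>0$ depend only on $\mu$, $\ell$, $\kappa$, $\pi$, $f$ and the bounds above.

A canonical GLM has $\ell(y,t)=A(t)-tT(y)$, up to a function of $y$. Here $A''>0$, since $A$ is the log-normalizer of a non-degenerate exponential family; this is also used in \cite[Appendix D]{SS}. Hence the models of \cite[Hypothesis 1]{SS} satisfy our hypothesis. We record that (ii) implies
\begin{equation}\label{eq:loss}
 \ell'(y,0)^2\le2K\ell(y,0),\qquad\ell(y,t)\le2\ell(y,0)+Kt^2.
\end{equation}

\subsection{Auxiliary measures and fixed point equations}

For $h,\omega\in\R$ and $r,V>0$, define the probability measures
\[
 \mu_{h,r}(db)\propto e^{hb-rb^2/2}\mu(db),\qquad\rho_{y,\omega,V}(dt)\propto e^{-\ell(y,t)-(t-\omega)^2/(2V)}dt.
\]
Let $\sm(h,r)$ and $\sv(h,r)$ be the mean and variance of $\mu_{h,r}$. For $\rho=\rho_{y,\omega,V}$, put $\sg(y,\omega,V)=-\rho(\ell')$ and $\sr(y,\omega,V)=\rho(\ell'')-\Var_\rho(\ell')$. Differentiation and integration by parts give
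\begin{equation}\label{eq:scalar}
 \partial_h\sm=\sv,\qquad\partial_\omega\sg=-\sr,\qquad\rho(t)=\omega+V\sg,\qquad\Var_\rho(t)=V(1-V\sr),
\end{equation}
where in this display $\rho(t)$ is the mean of $\rho$.

Let $B_\star\sim\pi$, $\gamma^2=\E B_\star^2$, $\Theta_\star\sim\mathcal N(0,\kappa\gamma^2)$ and $Y=f(\Theta_\star,e)$. Let $Z$ and $G$ be standard Gaussian, and take $B_\star,\Theta_\star,e,Z,G$ independent. The unknown is
\[
 \vartheta=(R,a,V,\lambda,\tau,r)\in\mathcal P:=\big(\R\times[0,\infty)\times(0,\infty)\big)^2,
\]
and we always write $\nu=\lambda+rR$. Evaluate $\sm,\sv$ at $(\nu B_\star+\tau Z,r)$, and $\sg,\sr$ at $(Y,R\Theta_\star+aG,V)$. Define $\hat\vartheta$ by
\begin{equation}\label{eq:FP}
\begin{aligned}
 \hat R&=\gamma^{-2}\,\E[B_\star\sm],&\hat a&=\big(\kappa\,\E(\sm-\hat RB_\star)^2\big)^{1/2},&\hat V&=\kappa\,\E\sv,\\
 \hat\lambda&=(\kappa\gamma^2)^{-1}\E[\Theta_\star\sg],&\hat\tau&=(\E\sg^2)^{1/2},&\hat r&=\E\sr.
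\end{aligned}
\end{equation}
The fixed point system for $(\kappa,\pi)$ is $\hat\vartheta=\vartheta$. We call $\vartheta$ an \emph{$\epsilon$-solution} if $|\hat\vartheta-\vartheta|\le\epsilon$. A solution determines
\[
 \alpha=\nu/r,\qquad\sigma=\tau/r,\qquad v=1/r.
\]
For a smooth link, integration by parts in $\Theta_\star$ turns \eqref{eq:FP} into the system of \cite{SS}. In their notation, $r_1=r$, $r_2+t_\gamma=\nu$, $r_3=\tau^2$, $c_{BB_\star}=R\gamma^2$, $c_B=a^2/\kappa+R^2\gamma^2$ and $v_B-c_B=V/\kappa$.

\section{Main Results and Applications}\label{sec:results}

\subsection{Main Results}

\begin{theorem}\label{thm:unique}
The system for $(\kappa,\pi)$ has exactly one solution in $\mathcal P$. The system for $(p/n,\pi_n)$ also has exactly one solution $\vartheta_n$, and $\vartheta_n$ converges to the solution for $(\kappa,\pi)$.
\end{theorem}

Since $(p/n,\pi_n)$ may converge arbitrarily slowly, we state rates with the constants $(\alpha_n,\sigma_n,v_n)$ of $\vartheta_n$. For a standard Gaussian $Z_j$, define the probability measures
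\begin{equation}\label{eq:tilt}
 \mu_j(db)\propto\exp\Big\{-\frac{(b-\alpha_n\beta_{\star,j}-\sigma_nZ_j)^2}{2v_n}\Big\}\mu(db),\qquad\bar\mu_j=\E\mu_j.
\end{equation}

\begin{theorem}\label{thm:quenched}
Let $S\subseteq[p]$ and $k=|S|$.
\begin{enumerate}[(a)]
\item Suppose $\sigma>0$ and $k\le\sqrt n$. There are i.i.d.\ standard Gaussian variables $(Z_j)_{j\in S}$, which are functions of the data, such that
\[
 \E\KL\Big(\Pi_S\,\Big\|\bigotimes_{j\in S}\mu_j\Big)\le C\,\frac{k^2}n.
\]
\item For $2\le k\le p$, with the infimum taken over all product measures $Q$ on $\R^S$,
\[
 \E\inf_QH^2(\Pi_S,Q)\ge c\,\min\Big(1,\frac{k^2}n\Big).
\]
\end{enumerate}
\end{theorem}

The obstruction in (b) consists of $k(k-1)/2$ posterior covariances of size $n^{-1/2}$. These largely cancel when we average over the data, and the range of $k$ becomes much longer.

\begin{theorem}\label{thm:annealed}
Let $S\subseteq[p]$ and $k=|S|$.
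\begin{enumerate}[(a)]
\item If $\sigma>0$, then for every $k\le p$,
\[
 \KL\Big(\bar\Pi_S\,\Big\|\bigotimes_{j\in S}\bar\mu_j\Big)\le C\,\frac kn.
\]
\item Take the linear model with standard Gaussian noise, likelihood and prior, and $\bs=(1,\dots,1)$. Then $\TV(\bar\Pi_S,\bigotimes_{j\in S}\bar\mu_j)\ge c(k/n)^2$ for $2\le k\le p$.
\end{enumerate}
\end{theorem}

With $S=[p]$, part (a) says that the law of the entire posterior sample has bounded relative entropy from a product measure. Any event whose probability vanishes under $\bigotimes_{j\le p}\bar\mu_j$ therefore has vanishing expected posterior mass.

\begin{remark}\label{rem:degenerate}
If $\sigma=0$, our proofs give both upper bounds with an additional term $Ck/\sqrt n$. In a canonical GLM this case requires $T(Y)$ to be a deterministic function of $\Theta_\star$, because $\sg$ is strictly monotone in $\omega$ and in $T(y)$.
\end{remark}

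\begin{corollary}\label{cor:fixed}
Whatever the value of $\sigma$, one can choose the $Z_j$ so that $\E\TV(\Pi_S,\bigotimes_{j\in S}\mu_j)\to0$ if and only if $k=o(\sqrt n)$. For fixed $k$, one may use $(\alpha,\sigma,v)$ in \eqref{eq:tilt}. In particular, the conclusion of \cite[Theorem 2]{SS} holds in total variation under Hypothesis \ref{hyp} alone.
\end{corollary}

The tilt can be computed without solving \eqref{eq:FP} and without knowing $f$. Define the statistics
\[
 r_\dd=\frac1n\av{\tr D-|\ts|^2},\qquad\beta^\dd=m+\frac{X^\top g}{r_\dd},\qquad\sigma_\dd=\frac{|g|}{\sqrt n\,r_\dd},\qquad N_\dd=\Big(\frac{|\beta^\dd|^2}p-\sigma_\dd^2\Big)_+^{1/2}.
\]
On the event $r_\dd\le0$, whose probability is negligible, the objects below may be defined arbitrarily.

\begin{theorem}\label{thm:data}
Let $\mu_j^\dd(db)\propto\exp\{-r_\dd(b-\beta_j^\dd)^2/2\}\mu(db)$ and $k\le\sqrt n$. Then
\[
 \E\TV\Big(\Pi_S,\bigotimes_{j\in S}\mu^\dd_j\Big)\le\frac{Ck}{\sqrt n}.
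\]
If $\sigma>0$, then $|\beta_S^\dd-\alpha_n\beta_{\star,S}-\sigma_nZ_S|=O_P(k/\sqrt n)$, and $(\sigma_\dd,N_\dd)\to(\sigma,|\alpha|\gamma)$ in probability.
\end{theorem}

When $\sigma>0$, the interval $\beta_j^\dd\pm z\sigma_\dd$ thus covers $\alpha\beta_{\star,j}$ with limiting probability $\mathbb P(|Z|\le z)$. If also $\alpha\ne0$, dividing it by $N_\dd$ gives an interval of the same level for $\mathrm{sign}(\alpha)\beta_{\star,j}/\gamma$. When $f$ is unknown, the scale and sign of $\bs$ are not identifiable, so this is the natural target.

\subsection{Applications}

\paragraph{Example 1: Linear regression and the Bayesian lasso.}
Let $y_i=X_i^\top\bs+\xi_i$, where the noise is not constant and has all moments, and let $\ell(y,t)=(y-t)^2/2$. Then $\sg=(y-\omega)/(1+V)$. So $r=1/(1+V)$ and $\lambda=r(1-R)$, which gives $\alpha=1$. Moreover
\[
 \beta^\dd=m+\frac{X^\top(y-Xm)}{1-n^{-1}\tr\Cov_\Pi(X\beta)}.
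\]
Thus $\beta_j^\dd\pm z\sigma_\dd$ is an asymptotically exact confidence interval for $\beta_{\star,j}$. This holds for every $\kappa$ and every log-concave prior, including the Laplace prior and priors whose support misses the signal.

\paragraph{Example 2: Binary and binomial outcomes.}
The logistic, probit and binomial likelihoods satisfy Hypothesis \ref{hyp}(ii) and (iv). Their links are discontinuous in the linear predictor, and \cite{SS} reaches logistic regression by smoothing the link and drawing the signal at random. Our theorems need neither step. For binary outcomes $\ell'$ never vanishes, so $\sigma>0$. The statistic $\beta_j^\dd/\sigma_\dd$ is then asymptotically standard Gaussian when $\beta_{\star,j}=0$, whatever the true link is.

\section{Proof heuristics}\label{sec:outline}

For deterministic $\xi=\xi_n>0$, we write $W\prec\xi$ or $W=\Op(\xi)$ if $(\E|W|^q)^{1/q}\le C_q\xi$ for every $q\geq1$, uniformly in the indices $i,j,S$. Here $W$ may depend on the data and on $\beta$. Such bounds multiply, by H\"older's inequality, and they survive conditional expectations such as $\av\cdot$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-q})$ for every $q$.

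Let $C_\Pi$ be the least constant such that $\Var_\Pi(F)\le C_\Pi\av{|\nabla F|^2}$ for all $F$. The log-density of $\Pi$ can have many flat directions, for example under a Laplace prior with $p>n$. However, the prior controls all but a small fraction of the coordinates, and the likelihood is curved along sparse directions. This leads to the following bound.

\begin{proposition}\label{prop:PI}
We have $\beta\prec\sqrt n$ and $C_\Pi\prec1$. W.o.p., $|\beta|\le C\sqrt n$, $C_\Pi\le C$ and $\av{|\tb|^2}\ge cn$.
\end{proposition}

Let $\cF=\sigma(\theta_\star,y)$ and $P=I-\bs\bs^\top/|\bs|^2$. The Gaussian matrix $XP$ is independent of $\cF$. We only ever differentiate in $XP$, with $\cF$ fixed, so the regularity of $f$ plays no role.

\begin{proposition}\label{prop:order}
There is a uniformly bounded $\cF$-measurable vector $\vartheta_\circ=(R,a,V,\lambda,\tau,r)$, with $a,\tau\ge0$ and $V\ge c$, such that
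\begin{equation}\label{eq:order}
 \Big(\frac{\bs^\top\beta}{|\bs|^2},\ \frac{|Pm|}{\sqrt n},\ \frac{|\tb|^2}n,\ \frac{\theta_\star^\top s}{|\bs|^2},\ \frac{|g|}{\sqrt n},\ \frac{\tr D-|\ts|^2}n\Big)=\vartheta_\circ+\Op(n^{-1/2}).
\end{equation}
\end{proposition}

The \emph{empirical system} is \eqref{eq:FP} for $(p/n,\pi_n)$, with the law of $(\Theta_\star,Y)$ replaced by the empirical law of $(\theta_{\star,i},y_i)_{i\le n}$. Integration by parts in a row of $X$ gives three of its equations. It also proves the moment bound that is Hypothesis 2 of \cite{SS}.

\begin{proposition}\label{prop:row}
We have $\theta_i\prec1$. At $\vartheta_\circ$, the empirical system satisfies $(\hat\lambda,\hat\tau,\hat r)=(\lambda,\tau,r)+\Op(n^{-1/2})$. One may take $r\ge c$, so that $\vartheta_\circ$ lies in a fixed compact set $\cK\subset\mathcal P$.
\end{proposition}

Let $\cD_S=d\Pi_S/d\mu^{\otimes k}$. The marginal is a product of Gaussian tilts of the prior exactly when $\partial_j\log\cD_S(t)=h_j-rt_j$. Integration by parts in a column gives this identity up to a small error.

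\begin{proposition}\label{prop:col}
We have $\beta_j\prec1$. If $k\le\sqrt n$, there are i.i.d.\ standard Gaussian $(Z_j)_{j\in S}$, which are functions of the data and independent of $\cF$, such that for $j\in S$, with the entries of $\vartheta_\circ$,
\begin{align}
 \Xj^\top g+rm_j&=\nu\beta_{\star,j}+\tau Z_j+\Op(\sqrt{k/n}),\label{eq:field}\\
 \partial_j\log\cD_S(\beta_S)&=\Xj^\top g+rm_j-r\beta_j+\Op(\sqrt{k/n}).\label{eq:score}
\end{align}
\end{proposition}

The $k$ squared errors sum to $k^2/n$, and the log-Sobolev inequality converts this into relative entropy. For the averaged law the error per coordinate stays of order $n^{-1/2}$, even when we condition on all $p$ coordinates. This is the source of the rate $k/n$.

\begin{proposition}\label{prop:avg}
If $\vartheta_\circ-\vartheta_n\prec\varepsilon$ for some $\varepsilon\in[n^{-1/2},1]$, then
\[
 \E[\Xj^\top s\mid\beta]=\Big(\log\frac{d\bar\mu_j}{d\mu}\Big)'(\beta_j)+\Op(\varepsilon).
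\]
\end{proposition}

Finally, $\vartheta_\circ$ is identified by the stability of the system.

\begin{proposition}\label{prop:stab}
There is an absolute constant $q_0$ with the following property. Consider \eqref{eq:FP} for any law of $(\Theta_\star,Y)$ such that $\E(|\Theta_\star|+\ell(Y,0))^{q_0}\le K_0$ and $\mathbb P(|\Theta_\star|\ge1/K_0)\ge1/2$. Assume $|B_\star|\le K_0$ and $\kappa,\gamma\in[1/K_0,K_0]$. Then any two $\epsilon$-solutions in a compact set $\cK\subset\mathcal P$ are within $C\epsilon$ of each other, where $C$ depends only on $\cK,K_0,\mu,\ell$.
\end{proposition}

\section{Discussion}\label{sec:discussion}

Theorem \ref{thm:quenched} gives the exact order of the error when $\sigma>0$. Theorem \ref{thm:annealed} gives the largest range of $k$ that is valid across models, but we do not claim that its rate is optimal for $k=o(n)$. Results without disorder \cite{Lac} suggest $(k/n)^2$.

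Three restrictions of substance remain. The design is Gaussian. The bound on $\ell''$ excludes Poisson regression. The prior is log-concave, which excludes spike-and-slab priors. For those priors several fixed points are expected even without misspecification \cite{BKMMZ}, so a rule for selecting one would have to replace Theorem \ref{thm:unique}.

\begin{thebibliography}{99}\small
\bibitem{BCPS} J. Barbier, W.-K. Chen, D. Panchenko, M. S\'aenz. Performance of Bayesian linear regression in a model with mismatch. \emph{Inf. Inference} 14, 2025.
\bibitem{BKMMZ} J. Barbier, F. Krzakala, N. Macris, L. Miolane, L. Zdeborov\'a. Optimal errors and phase transitions in high-dimensional generalized linear models. \emph{PNAS} 116, 2019.
\bibitem{Bel} P. C. Bellec. Observable adjustments in single-index models for regularized M-estimators. arXiv:2204.06990.
\bibitem{BK} P. C. Bellec, T. Koriyama. Existence of solutions to the nonlinear equations characterizing the precise error of M-estimators. Preprint, 2023.
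\bibitem{BeZ} P. C. Bellec, C.-H. Zhang. De-biasing convex regularized estimators and interval estimation in linear models. \emph{Ann. Statist.} 51, 2023.
\bibitem{BZ} G. Ben Arous, O. Zeitouni. Increasing propagation of chaos for mean field models. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 35, 1999.
\bibitem{BL} S. Bobkov, M. Ledoux. From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities. \emph{Geom. Funct. Anal.} 10, 2000.
\bibitem{CCM} F. Camilli, P. Contucci, E. Mingione. The replica-symmetric formula for the Shcherbina--Tirozzi model. arXiv:2612.04291.
\bibitem{CSV} I. Castillo, J. Schmidt-Hieber, A. van der Vaart. Bayesian linear regression with sparse priors. \emph{Ann. Statist.} 43, 2015.
\bibitem{Cha} S. Chatterjee. Spin glasses and Stein's method. \emph{Probab. Theory Related Fields} 148, 2010.
\bibitem{CFM} D. Cordero-Erausquin, M. Fradelizi, B. Maurey. The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems. \emph{J. Funct. Anal.} 214, 2004.
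\bibitem{FKLLS} Z. Fan, J. Ko, B. Loureiro, Y. M. Lu, Y. Shen. Dynamical mean-field analysis of adaptive Langevin diffusions: Replica-symmetric fixed point and empirical Bayes. arXiv:2504.15558.
\bibitem{Fat} M. Fathi. Stein kernels and moment maps. \emph{Ann. Probab.} 47, 2019.
\bibitem{Gho} S. Ghosal. Normal approximation to the posterior distribution for generalized linear models with many covariates. \emph{Math. Methods Statist.} 6, 1997.
\bibitem{Lac} D. Lacker. Quantitative approximate independence for continuous mean field Gibbs measures. \emph{Electron. J. Probab.} 27, 2022.
\bibitem{Led} M. Ledoux. Logarithmic Sobolev inequalities for unbounded spin systems revisited. \emph{S\'eminaire de Probabilit\'es} XXXV, 2001.
\bibitem{LT} M. Ledoux, M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{Mil} E. Milman. On the role of convexity in isoperimetry, spectral gap and concentration. \emph{Invent. Math.} 177, 2009.
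\bibitem{MRS} E. Mordecki, A. Rahman, M. S\'aenz. A contiguity approach to replica symmetric marginals. arXiv:2608.12309.
\bibitem{Nua} D. Nualart. \emph{The Malliavin Calculus and Related Topics}, 2nd ed. Springer, 2006.
\bibitem{Pis} G. Pisier. Probabilistic methods in the geometry of Banach spaces. \emph{Lecture Notes in Math.} 1206, 1986.
\bibitem{SS} M. S\'aenz, P. Sur. Characterizing finite-dimensional posterior marginals in high-dimensional GLMs via leave-one-out. arXiv:2601.00091.
\bibitem{SC} P. Sur, E. Cand\`es. A modern maximum-likelihood theory for high-dimensional logistic regression. \emph{PNAS} 116, 2019.
\bibitem{Tal96} M. Talagrand. Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.} 6, 1996.
\bibitem{Tal} M. Talagrand. \emph{Mean Field Models for Spin Glasses, Volume I}. Springer, 2011.
\bibitem{WT} T. L. H. Wee, S. Tatikonda. Local independence in mean-field spin glasses. arXiv:2212.14851.
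\bibitem{ZR} W. Zou, G. Reeves. Gaussian comparison theorems for high-dimensional posterior inference. arXiv:2609.15791.
\end{thebibliography}

\appendix

\section{Proofs of the main results}\label{app:main}

Here we deduce the theorems from Propositions \ref{prop:PI}--\ref{prop:stab}. The two lower bounds are proved in Appendix \ref{app:lower}.

\subsection{Preliminaries}

A measure is $r$-strongly log-concave if its density times $e^{r|x|^2/2}$ is log-concave. Such a measure $Q$ on $\R^k$ satisfies the transport and log-Sobolev inequalities \cite{BL}:
\begin{equation}\label{eq:LSI}
 \frac r2W_2^2(Q',Q)\le\KL(Q'\|Q)\le\frac1{2r}\int\Big|\nabla\log\frac{dQ'}{dQ}\Big|^2dQ'.
\end{equation}

Let $r$ and $V$ range over a compact subset of $(0,\infty)$. Then $\mu_{h,r}$ and $\rho_{y,\omega,V}$ are strongly log-concave. Their modes have size at most $C(1+|h|)$ and, by \eqref{eq:loss}, $C(1+|\omega|+\ell(y,0))$. Their moments are therefore bounded by polynomials in these quantities. So are $\sm,\sv,\sg,\sr$ and their first derivatives in $(h,r)$ or $(\omega,V)$, since these derivatives are built from covariances. We refer to these facts as the \emph{polynomial bounds}. They imply that $\vartheta\mapsto\hat\vartheta$ is Lipschitz on compact subsets of $\mathcal P$. Also, if $|\omega|+\ell(y,0)$ is bounded, then by \eqref{eq:loss} the density of $\rho_{y,\omega,V}$ satisfies
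\begin{equation}\label{eq:dens}
 \rho_{y,\omega,V}\le C\ \text{ on }\R,\qquad\rho_{y,\omega,V}\ge c\ \text{ on }[-1,1].
\end{equation}

The next bound on Stein kernels is known (see \cite{Fat}). We include a proof that needs no smoothness.

\begin{lemma}\label{lem:kernel}
Let $\eta$ be an $r$-strongly log-concave density on $\R$ with mean $\bar t$. On the interior of its support, put $\sk(t)=\eta(t)^{-1}\int_t^\infty(x-\bar t)\eta(x)\,dx$. Then $0\le\sk\le1/r$. Moreover $\Cov_\eta(t,\phi)=\int\sk\phi'\,d\eta$ for every $\mathcal C^1$ function $\phi\in L^2(\eta)$ that is monotone or Lipschitz.
\end{lemma}
\begin{proof}
Positivity is clear, and the identity is Fubini's theorem. For $\epsilon>0$, the ratio $\eta(x-\epsilon)/(e^{r\epsilon x}\eta(x))$ is nondecreasing. So the shift of $\eta$ by $\epsilon$ gives at least as much mass to $[t,\infty)$ as the normalized tilt of $\eta$ by $e^{r\epsilon x}$. Differentiating at $\epsilon=0$ gives $r\sk(t)\le1$.
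\end{proof}

Put $h_j=\nu\beta_{\star,j}+\tau Z_j$, with the entries of $\vartheta_\circ$. Let $r'\ge c$ and $h_j'$ be functions of the data with $r'-r\prec\varepsilon$ and $h_j'-h_j\prec\varepsilon$. Proposition \ref{prop:col} and \eqref{eq:LSI} give, for $k\le\sqrt n$,
\begin{equation}\label{eq:master}
 W_2^2\Big(\Pi_S,\bigotimes_{j\in S}\mu_{h'_j,r'}\Big)+\KL\Big(\Pi_S\,\Big\|\bigotimes_{j\in S}\mu_{h'_j,r'}\Big)\prec\frac{k^2}n+k\varepsilon^2.
\end{equation}
Taking $S=\{j\}$ and $(h_j',r')=(h_j,r)$, we get
\begin{equation}\label{eq:moments}
 m_j=\sm(h_j,r)+\Op(n^{-1/2}),\qquad\av{\tb_j^2}=\sv(h_j,r)+\Op(n^{-1/2}).
\end{equation}
Insert this into the posterior mean of \eqref{eq:order} and apply $\E[\,\cdot\mid\cF]$. Each $Z_j$ is independent of $\cF$, so $R-\hat R$ and $V-\hat V$ are $\Op(n^{-1/2})$. It follows that $a\sqrt n=|m-\hat R\bs|+\Op(1)$. The triangle inequality in $L^2(\mathbb P(\cdot\mid\cF))$ and \eqref{eq:moments} then give $a-\hat a\prec n^{-1/2}$. Together with Proposition \ref{prop:row}, this shows that
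\begin{equation}\label{eq:approx}
 \hat\vartheta_\circ-\vartheta_\circ\prec n^{-1/2}\quad\text{for the empirical system.}
\end{equation}

\subsection{Proof of Theorem \ref{thm:unique}}

The law of $(\theta_{\star,1},y_1)$ converges in total variation to that of $(\Theta_\star,Y)$, because the Gaussian marginals do. So $\ell(Y,0)$ has all moments. Uniqueness for each system follows from Proposition \ref{prop:stab} with $\epsilon=0$.

For existence, let $(\kappa',\pi')$ be either $(\kappa,\pi)$ or one of the pairs $(p/n,\pi_n)$. Choose an auxiliary sequence of models, with sample size $N\to\infty$, whose aspect ratios and signal distributions tend to $(\kappa',\pi')$. Rescale the signals so that $|\bs|^2/N$ equals $\kappa'\int b^2d\pi'$ exactly. This sequence satisfies Hypothesis \ref{hyp}. The constants in Propositions \ref{prop:PI}--\ref{prop:col} depend only on $\mu$, $\ell$, the bounds in the hypothesis, and upper and lower bounds on $p/n$ and $|\bs|^2/n$. So one compact set $\cK$ serves all the pairs $(\kappa',\pi')$.

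By the law of large numbers and the polynomial bounds, the maps $\vartheta\mapsto\hat\vartheta$ of the auxiliary empirical systems converge in probability, uniformly on $\cK$, to the map for $(\kappa',\pi')$. By \eqref{eq:approx}, the system for $(\kappa',\pi')$ has an $\epsilon$-solution in $\cK$ for every $\epsilon>0$. By compactness it has a solution in $\cK$.

Finally, the maps for $(p/n,\pi_n)$ converge uniformly on $\cK$ to the map for $(\kappa,\pi)$, by the polynomial bounds and uniform integrability. Every limit point of $\vartheta_n$ therefore solves the limiting system. \qed

\subsection{Proof of Theorem \ref{thm:quenched}(a) and Corollary \ref{cor:fixed}}

Evaluate the empirical system at $\vartheta_n$. Its first three equations hold exactly. The quantities $\hat\lambda$, $\hat\tau^2$ and $\hat r$ are averages of $n$ i.i.d.\ variables with bounded moments, so they are within $\Op(n^{-1/2})$ of $\lambda_n$, $\tau_n^2$ and $r_n$. Put
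\[
 \varepsilon_n=n^{-1/2}\ \text{ if }\sigma>0,\qquad\varepsilon_n=n^{-1/4}\ \text{ if }\sigma=0.
\]
In both cases $\vartheta_n$ is an $\Op(\varepsilon_n)$-solution. The empirical law meets the conditions of Proposition \ref{prop:stab} w.o.p., and $\vartheta_\circ,\vartheta_n$ are bounded. So \eqref{eq:approx} gives
\begin{equation}\label{eq:close}
 \vartheta_\circ-\vartheta_n\prec\varepsilon_n.
\end{equation}
Apply \eqref{eq:master} with $r'=r_n$ and $h_j'=\nu_n\beta_{\star,j}+\tau_nZ_j$. This proves Theorem \ref{thm:quenched}(a) and its variant in Remark \ref{rem:degenerate}. The first claim of the corollary follows from this and Theorem \ref{thm:quenched}(b). For fixed $k$, apply \eqref{eq:master} with the limiting solution, for which we may take $\varepsilon\to0$. \qed

\subsection{Proof of Theorem \ref{thm:annealed}(a)}

In this proof $(\nu,\tau,r)$ are the entries of $\vartheta_n$, and $h=\nu\beta_{\star,j}+\tau Z$. Let $\phi$ be smooth, bounded and Lipschitz. By Lemma \ref{lem:kernel},
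\[
 |\partial_Z\mu_{h,r}(\phi^2)|=\tau\,|\Cov_{\mu_{h,r}}(b,\phi^2)|\le\frac{2\tau}r\,\mu_{h,r}(\phi^2)^{1/2}\mu_{h,r}(\phi'^2)^{1/2}.
\]
The log-Sobolev inequalities for $\mu_{h,r}$ and for $Z$ then give
\[
 \Ent_{\bar\mu_j}(\phi^2)=\E\Ent_{\mu_{h,r}}(\phi^2)+\Ent_Z\big(\mu_{h,r}(\phi^2)\big)\le2\Big(\frac1r+\frac{\tau^2}{r^2}\Big)\bar\mu_j(\phi'^2).
\]
By tensorization, $\bigotimes_{j\in S}\bar\mu_j$ satisfies a log-Sobolev inequality with a bounded constant.

The density of $\bar\Pi_S$ with respect to $\mu^{\otimes k}$ is $\E\cD_S$. Since $\partial_j\log\cD_S(\beta_S)=\av{\Xj^\top s\mid\beta_S}$ is integrable, Fubini's theorem shows that $\E\cD_S$ is weakly differentiable, with $(\partial_j\log\E\cD_S)(\beta_S)=\E[\Xj^\top s\mid\beta_S]$. By Jensen's inequality, Proposition \ref{prop:avg} and \eqref{eq:close},
\[
 \KL\Big(\bar\Pi_S\,\Big\|\bigotimes_{j\in S}\bar\mu_j\Big)\le C\sum_{j\in S}\E\Big(\E[\Xj^\top s\mid\beta]-\Big(\log\frac{d\bar\mu_j}{d\mu}\Big)'(\beta_j)\Big)^2\le Ck\varepsilon_n^2.\qed
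\]

\subsection{Proof of Theorem \ref{thm:data}}

By \eqref{eq:order}, $r_\dd-r\prec n^{-1/2}$, so $r_\dd\ge c$ w.o.p. By \eqref{eq:field}, $r_\dd\beta_j^\dd=h_j+\Op(\sqrt{k/n})$. The first claim follows from \eqref{eq:master} with $r'=\max(r_\dd,c)$ and Pinsker's inequality. The claims on $\beta_S^\dd$ and $\sigma_\dd$ follow from \eqref{eq:order} and \eqref{eq:close}. Applying \eqref{eq:field} and \eqref{eq:close} to all pairs $S$ shows that $p^{-1}|r_\dd\beta^\dd|^2$ has mean $\nu_n^2\gamma^2+\tau_n^2+o(1)$ and variance $o(1)$. This gives the limit of $N_\dd$. \qed

\section{Integration by parts: Proofs of Propositions \ref{prop:row}--\ref{prop:avg}}\label{app:IBP}

Proposition \ref{prop:PI} and \eqref{eq:loss} give $\beta,m,s,g\prec\sqrt n$. Applying the Poincar\'e inequality to $|F-\av F|^{q/2}$ gives the standard bound
\begin{equation}\label{eq:PIq}
 \av{|F-\av F|^q}\le C_qC_\Pi^{q/2}\av{|\nabla F|^q},\qquad q\ge2.
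\end{equation}
The map $\beta\mapsto s$ is $K\|X\|$-Lipschitz, and $\|X\|\prec1$. We obtain two rules for a vector $w\prec\xi$:
\begin{align}
 &w^\top\tb,\ w^\top\ts\prec\xi&&\text{if $w$ is a function of the data},\label{eq:lin}\\
 &\av{\tb w^\top},\ \av{\ts w^\top}\prec\xi&&\text{even if $w$ depends on $\beta$}.\label{eq:HS}
\end{align}
The second bound is in Hilbert--Schmidt norm. It follows by summing $|\av{\tb w_l}|^2\le\|\Cov_\Pi\beta\|\av{w_l^2}$ over the coordinates $w_l$, and likewise for $\ts$.

Let $x\sim\mathcal N(0,I/n)$ on a Euclidean space of any dimension, and let $\E_x$ integrate over $x$ alone. For a $\mathcal C^1$ vector field $F$, put
\[
 \delta F=x^\top F-n^{-1}\dv F.
\]
For $q\ge2$, Pisier's inequality \cite[Theorem 2.2]{Pis} and Meyer's inequality \cite[Proposition 1.5.8]{Nua} read, in this scaling,
\begin{equation}\label{eq:gauss}
 \|F-\E_xF\|_{L^q}\le\frac{C_q}{\sqrt n}\|\nabla F\|_{L^q},\qquad\|\delta F-x^\top\E_xF\|_{L^q}\le\frac{C_q}n\|\nabla F\|_{L^q}.
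\end{equation}
Here $\nabla F$ carries the Hilbert--Schmidt norm and $C_q$ depends only on $q$. The first inequality allows $F$ to take values in any Euclidean space. The second implies
\begin{equation}\label{eq:div}
 \|\delta F\|_{L^q}\le C_q\big(n^{-1/2}\|F\|_{L^q}+n^{-1}\|\nabla F\|_{L^q}\big).
\end{equation}
We apply these conditionally on all variables other than $x$. Differentiation under $\av\cdot$ is justified because the likelihood is at most one and $\mu$ has all moments. The direction of a zero vector means any measurably chosen unit vector in the relevant space. Until Section \ref{app:avg}, the parameters are the entries of $\vartheta_\circ$.

\subsection{One observation: Proof of Proposition \ref{prop:row}}

Let $x=PX_i$, which is Gaussian on the range of $P$. By \eqref{eq:order},
\[
 \theta_i=x^\top\beta+R\theta_{\star,i}+\Op(n^{-1/2}).
\]
The gradient of the log-likelihood in $x$ is $s_iP\beta$. Hence
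\begin{equation}\label{eq:Jm}
 \nabla_x(Pm)=\av{P\tb\,(s_iP\beta)^\top}.
\end{equation}

\paragraph{Moments.}
The crude bound $s_i\prec\sqrt n$ and \eqref{eq:HS} give $\nabla_x(Pm)\prec n$. So $\delta(Pm)\prec1$ by \eqref{eq:div}. By \eqref{eq:order} and \eqref{eq:lin}, $\tb^\top P\beta=nV+\Op(\sqrt n)$, and therefore $n^{-1}\dv(Pm)=Vg_i+\Op(1)$. Thus $\av{\theta_i}-Vg_i\prec1$.

By \eqref{eq:lin}, $\theta_i-\av{\theta_i}\prec1$, so $g_i=-\ell_i'(\av{\theta_i})+\Op(1)$. Since $\ell_i'$ is increasing and $\ell_i'(0)\prec1$,
\[
 |\av{\theta_i}|\le\big|\av{\theta_i}+V\big(\ell_i'(\av{\theta_i})-\ell_i'(0)\big)\big|\prec1.
\]
Hence $\theta_i,s_i\prec1$. Now \eqref{eq:Jm} is $\Op(\sqrt n)$, and \eqref{eq:gauss} gives $Pm-\E_xPm\prec1$.

\paragraph{A Stein identity.}
Let $u$ be the direction of $\E_xPm$. Put
\[
 Q=P-uu^\top,\qquad G_i=\sqrt n\,x^\top u,\qquad\omega_i=R\theta_{\star,i}+aG_i.
\]
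The vector $u$ does not depend on $x$. So $G_i$ is standard Gaussian and independent of $\cF$. Given $\cF$, the other rows and $G_i$, the vector $Qx$ is Gaussian on the range of $Q$. We have $Qm\prec1$ and $u^\top\beta=a\sqrt n+\Op(1)$. Therefore
\[
 x^\top Q\beta=\theta_i-\omega_i+\Op(n^{-1/2}),\qquad|Q\beta|^2=nV+\Op(\sqrt n).
\]
Let $\phi$ be a $\mathcal C^1$ function that depends on $\cF$ and $G_i$, and suppose $\phi,\phi'$ are bounded by polynomials with coefficients $\Op(1)$. Evaluate $\phi$ and $\phi'$ at $\theta_i$, and view $F=\av{\phi\,Q\beta}$ as a function of $Qx$. Then
\[
 \nabla F=\av{Q\beta\,w^\top},\qquad w=(\phi'+s_i\phi)Q\beta-\phi\av{s_iQ\beta}.
\]
Since $Q\beta=Q\tb+Qm$, rule \eqref{eq:HS} gives $F\prec1$ and $\nabla F\prec\sqrt n$. So $\delta F\prec n^{-1/2}$. Also
\[
 \dv F=\av{(\phi'+s_i\phi)|Q\beta|^2}-F^\top\av{s_iQ\beta}=nV\av{\phi'+s_i\phi}+\Op(\sqrt n).
\]
We conclude that
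\begin{equation}\label{eq:stein}
 \big\langle\big(\theta_i-\omega_i+V\ell_i'(\theta_i)\big)\phi(\theta_i)-V\phi'(\theta_i)\big\rangle\prec n^{-1/2}.
\end{equation}

\paragraph{The equations.}
Let $\rho$ be the density of $\rho_{y_i,\omega_i,V}$. Let $\psi$ be one of $\ell_i'$, $\ell_i'^2$, $\ell_i''$, minus its mean under $\rho$. Take
\[
 \phi(t)=\frac1{V\rho(t)}\int_t^\infty\psi\rho=-\frac1{V\rho(t)}\int_{-\infty}^t\psi\rho.
\]
Then $(t-\omega_i+V\ell_i')\phi-V\phi'=\psi$. Moving from $t$ a distance $w$ away from the mode multiplies $\rho$ by at most $e^{-w^2/(2V)}$. Using the integral that runs away from the mode, we see that $\phi$ is bounded by a polynomial in $|t|+|\omega_i|+\ell_i(0)$. The differential equation gives the same for $\phi'$. Now \eqref{eq:stein} says that $\av{\psi(\theta_i)}\prec n^{-1/2}$. Hence
\[
 g_i=\sg(y_i,\omega_i,V)+\Op(n^{-1/2}),\qquad\av{\ell_i''(\theta_i)-\ts_i^2}=\sr(y_i,\omega_i,V)+\Op(n^{-1/2}).
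\]
Insert these into the posterior mean of \eqref{eq:order}. Conditional expectations given $\cF$ yield the equations for $\lambda$ and $r$. Conditional $L^2$ norms yield the equation for $\tau$.

The Brascamp--Lieb inequality $\Var_\rho(\ell')\le\int\ell''^2/(\ell''+1/V)\,d\rho$ gives $\sr\ge\int\ell''/(1+V\ell'')\,d\rho\geq0$. By \eqref{eq:dens}, $\sr\ge c$ when $|\omega|+\ell(y,0)$ is bounded. W.o.p., at least half of the indices have $|\theta_{\star,i}|+\ell_i(0)\le C$, so $\hat r\ge c$ w.o.p. Replacing $r$ by $\max(r,c/2)$ therefore preserves all the estimates. \qed

\subsection{Several variables: Proof of Proposition \ref{prop:col}}\label{app:col}

Let $u_j$ be the direction of the $j$-th column of $P$, whose norm is $1+O(1/n)$. Put $x=x_j=Xu_j$ and $z=z_j=u_j^\top\beta$. Then $x\sim\mathcal N(0,I_n/n)$ is independent of $\big(y,X(I-u_ju_j^\top)\big)$, and $\theta$ depends on $x$ only through the term $zx$. For any $w\prec\sqrt n$ in $\R^n$,
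\begin{equation}\label{eq:xz}
 \Xj^\top w=x^\top w+\beta_{\star,j}\frac{\theta_\star^\top w}{|\bs|^2}+\Op(n^{-1/2}),\qquad z=\beta_j-R\beta_{\star,j}+\Op(n^{-1/2}).
\end{equation}
The gradient of the log-likelihood in $x$ is $zs$, and $\nabla_xs=-zD$. Using \eqref{eq:order} and $\ts^\top g\prec\sqrt n$, we get
\begin{equation}\label{eq:Jg}
 \nabla_xg=-\av{zD}+\av{\ts\,(zs)^\top},\qquad n^{-1}\dv g=-\big\langle z\,\big(r+\Op(n^{-1/2})\big)\big\rangle.
\end{equation}

\paragraph{Moments.}
The crude bound $z\prec\sqrt n$ gives $\nabla_xg\prec n$ and $\delta g\prec1$. By \eqref{eq:xz} and \eqref{eq:Jg}, this means $\Xj^\top g+rm_j\prec1$.

Let $b_0$ be a mode of $\mu$, and let $L$ be the likelihood. By a change of variables and unimodality of $\mu$, the function
\[
 t\mapsto t\int L\big(b_0+t(b_j-b_0),b_{-j}\big)\,\mu^{\otimes p}(db)
\]
is nondecreasing for $t>0$. Its derivative at $t=1$ gives $\av{(\beta_j-b_0)\Xj^\top s}\ge-1$. By \eqref{eq:lin}, $\av{\tb_j\Xj^\top\ts}\prec1$. Combining these three bounds gives $rm_j(m_j-b_0)\le(1+|m_j|)\,\Op(1)$. As $r\ge c$, it follows that $m_j,\beta_j,z\prec1$.

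\paragraph{Proof of \eqref{eq:field}.}
Now $\nabla_xg\prec\sqrt n$. Let $\bar g=\E_xg$. By \eqref{eq:gauss}, \eqref{eq:xz} and \eqref{eq:Jg},
\begin{equation}\label{eq:gbar}
 g-\bar g\prec1,\qquad\Xj^\top g+rm_j=\nu\beta_{\star,j}+x^\top\bar g+\Op(n^{-1/2}).
\end{equation}
The Gram matrix $\Gamma$ of $(u_j)_{j\in S}$ satisfies $|\Gamma-I|\le Ck/n$. Let $\bar g_S$ be the average of $g$ over the restriction of $X$ to the span of these vectors. The gradient of $g$ in this restriction has squared norm at most $2\sum_{j\in S}|\nabla_{x_j}g|^2\prec kn$. So $g-\bar g_S\prec\sqrt k$. The vector $\bar g-\bar g_S$ is independent of $x_j$, whence $x_j^\top(\bar g-\bar g_S)\prec\sqrt{k/n}$.

Let $\bar u$ be the direction of $\bar g_S$, and put $Z_j'=\sqrt n\,x_j^\top\bar u$. Then $Z'\sim\mathcal N(0,\Gamma)$ is independent of $\cF$. Set $Z_S=\Gamma^{-1/2}Z'$, so that $Z_S-Z'\prec k/n$. Since $|\bar g_S|=\tau\sqrt n+\Op(\sqrt k)$, we get $x_j^\top\bar g=\tau Z_j+\Op(\sqrt{k/n})$. This proves \eqref{eq:field}.

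\paragraph{Proof of \eqref{eq:score}.}
Write $\av\cdot_t$ for the posterior conditioned on $\beta_S=t$, and let $g^t=\av s_t$. For $w\in\R^n$, define
\[
 \Psi(w)=\log\int\exp\Big\{-\sum_i\ell_i\big(w_i+(X_{S^c}b)_i\big)\Big\}\mu^{\otimes(p-k)}(db),
\]
where $X_S$ and $X_{S^c}$ are column submatrices. Then $\cD_S(t)\propto e^{\Psi(X_St)}$, and
\[
 \nabla\Psi(X_St)=g^t,\qquad\nabla^2\Psi(X_St)=\Cov_t(s)-\av D_t,\qquad\partial_j\log\cD_S(t)=\Xj^\top g^t.
\]
Marginals of log-concave functions are log-concave (Pr\'ekopa), so $\Psi$ is concave. Hence $\Cov_t(s)\preceq KI$, and $t\mapsto g^t$ is $K\|X\|$-Lipschitz. In particular, rule \eqref{eq:HS} holds for $s-g^t$ under $\av\cdot_t$.

Differentiate in $x$ with $t$ fixed, and then set $t=\beta_S$. Since $g=\av{g^{\beta_S}}$ and $\beta_S\prec\sqrt k$,
\begin{equation}\label{eq:cond}
\begin{gathered}
 g^t-g\prec\sqrt k,\qquad\nabla_x\log\cD_S(t)=\av{zs}_t-\av{zs}\prec\sqrt n,\\
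 \nabla_xg^t=-\av{zD}_t+\av{(s-g^t)(zs)^\top}_t\prec\sqrt n.
\end{gathered}
\end{equation}
Also $(s-g^t)^\top s=|\ts|^2+\Op(\sqrt{kn})$. With \eqref{eq:xz} and \eqref{eq:Jg}, this gives, at $t=\beta_S$,
\begin{equation}\label{eq:divt}
 n^{-1}\dv(g^t-g)=-r(\beta_j-m_j)+\Op(\sqrt{k/n}).
\end{equation}

Fix $q\ge2$. For each deterministic $t$, apply \eqref{eq:div} to the field $F_t=\cD_S(t)^{1/q}(g^t-g)$. Raise the inequality to the power $q$ and integrate against $\mu^{\otimes k}(dt)$. The weight $\cD_S(t)$ turns each integral into an expectation at $t=\beta_S$. By \eqref{eq:cond}, we obtain
\[
 \Big\|\Big(\delta(g^t-g)-\frac1{qn}(g^t-g)^\top\nabla_x\log\cD_S(t)\Big)\Big|_{t=\beta_S}\Big\|_{L^q}\le C_q\Big(\sqrt{\frac kn}+\frac{\sqrt n+\sqrt{kn}}n\Big).
\]
The second term on the left is $\Op(\sqrt{k/n})$. So $\delta(g^t-g)\prec\sqrt{k/n}$ at $t=\beta_S$. By \eqref{eq:divt} and \eqref{eq:xz}, $\Xj^\top(g^{\beta_S}-g)=-r(\beta_j-m_j)+\Op(\sqrt{k/n})$, which is \eqref{eq:score}. \qed

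\subsection{The averaged score: Proof of Proposition \ref{prop:avg}}\label{app:avg}

Take $S=\{j\}$ above, so that $\bar u$ is the direction of $\bar g$ and $Z_j=\sqrt n\,x^\top\bar u$. The parameters are now the entries of $\vartheta_n$. The estimates \eqref{eq:order}, \eqref{eq:moments} and \eqref{eq:xz} remain true with errors $\Op(\varepsilon)$.

The joint law of the data and $\beta$ has density $\cD_{[p]}(\beta)$ with respect to the product of the law of the data and $\mu^{\otimes p}$. Gaussian integration by parts at fixed $\beta$ gives, for any $\mathcal C^1$ field $F$ such that $F$ and $\nabla_xF$ have all moments,
\begin{equation}\label{eq:IBPb}
 \E[x^\top F\mid\beta]=n^{-1}\E\big[\dv F+F^\top(zs-\av{zs})\mid\beta\big].
\end{equation}

First take $F=s-\bar g=\ts+(g-\bar g)$. Then $\dv F=-z\tr D$. By \eqref{eq:lin} and \eqref{eq:gbar}, $F^\top s=|\ts|^2+\Op(\sqrt n)$ and $F^\top\av{zs}\prec\sqrt n$. So the right side of \eqref{eq:IBPb} is $-rz+\Op(\varepsilon)$. By \eqref{eq:xz},
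\begin{equation}\label{eq:avg1}
 \E[\Xj^\top s\mid\beta]=\nu\beta_{\star,j}+\tau\,\E[Z_j\mid\beta]-r\beta_j+\Op(\varepsilon).
\end{equation}

Next consider the scalar model in which $Z$ is standard Gaussian and $t\sim\mu_{\nu\beta_{\star,j}+\tau Z,r}$. Let $\eta_t$ be the conditional density of $Z$ given $t$, and let $\bar Z(t)$ be its mean. Direct differentiation gives
\begin{align}
 (\log d\bar\mu_j/d\mu)'(t)&=\nu\beta_{\star,j}+\tau\bar Z(t)-rt,\label{eq:avg2}\\
 -\partial_Z\log\eta_t(Z)&=Z-\tau t+\tau\,\sm(\nu\beta_{\star,j}+\tau Z,r)=:J_t(Z).\notag
\end{align}
Since $\sm$ is increasing in $h$, the density $\eta_t$ is $1$-strongly log-concave. Its Stein kernel $\sk_t$ lies in $[0,1]$ by Lemma \ref{lem:kernel}, and it satisfies $J_t\sk_t-\sk_t'=Z-\bar Z(t)$. In particular $|\sk_t'|\le C(1+|Z|+|t|)$.

Now take $F=\sqrt n\,\sk_{\beta_j}(Z_j)\,\bar u$ in \eqref{eq:IBPb}. Then $x^\top F=Z_j\sk_{\beta_j}(Z_j)$ and $n^{-1}\dv F=\sk'_{\beta_j}(Z_j)$. By \eqref{eq:lin} and \eqref{eq:gbar}, $\bar u^\top s/\sqrt n=\tau+\Op(\varepsilon)$. Hence, by \eqref{eq:xz} and \eqref{eq:moments},
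\[
 n^{-1}F^\top(zs-\av{zs})=\tau\big(\beta_j-\sm(\nu\beta_{\star,j}+\tau Z_j,r)\big)\sk_{\beta_j}(Z_j)+\Op(\varepsilon).
\]
So \eqref{eq:IBPb} states that $\E[(J_{\beta_j}\sk_{\beta_j}-\sk_{\beta_j}')(Z_j)\mid\beta]\prec\varepsilon$. Equivalently, $\E[Z_j\mid\beta]=\bar Z(\beta_j)+\Op(\varepsilon)$. Comparing \eqref{eq:avg1} with \eqref{eq:avg2} finishes the proof. \qed

\section{Concentration: Proofs of Propositions \ref{prop:PI} and \ref{prop:order}}

\subsection{Proof of Proposition \ref{prop:PI}}

We use a theorem of E.~Milman \cite{Mil}. There is an absolute constant $C_*$ such that the Poincar\'e constant of any log-concave probability measure is at most $C_*\sup\Var F$, where the supremum is over $1$-Lipschitz $F$. In Step 4 we bound Bochner's formula one coordinate at a time, an idea of Helffer (see \cite{Led}). Note that w.o.p.\ $\|X\|\le C$ and $\sum_i\ell_i(0)\le Cn$.

\paragraph{Step 1: Nearly sparse directions.}
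Let $\mathcal T=\{u:|u|=1,\ \|u\|_1\le\epsilon\sqrt n\}$. Let $\phi_i$ be $1$-Lipschitz functions with $\phi_i(0)=0$, and let $G_i$ be i.i.d.\ standard Gaussian vectors in $\R^p$. We claim that, for a small constant $\epsilon$, with probability $1-e^{-cn}$,
\begin{equation}\label{eq:ULLN}
 \sup_{u\in\mathcal T}\Big|\frac1n\sum_i\big(\phi_i(G_i^\top u)-\E\phi_i(G_i^\top u)\big)\Big|\le\frac1{10}.
\end{equation}
By symmetrization and contraction \cite[Theorem 4.12]{LT}, the mean of the left side is at most $4n^{-1/2}\E\sup_{\mathcal T}G_1^\top u$. Truncating the entries of $G_1$ at level $t$ bounds this by $4t\epsilon+4\big(\frac pn\E(|Z|-t)_+^2\big)^{1/2}$. This is below $1/20$ for large $t$ and small $\epsilon$. The left side is $n^{-1/2}$-Lipschitz in $(G_i)$, so Gaussian concentration proves the claim.

Take $G_i=\sqrt nX_i$ and $\phi_i(t)=\min(|t|,1)$, whose Gaussian mean exceeds $0.6$. For $u\in\mathcal T$ and $I\subseteq[n]$ with $|I|\ge3n/4$, we get $\sum_{i\in I}\sqrt n|X_i^\top u|\ge n/4$. Hence w.o.p., for all such $I$,
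\begin{equation}\label{eq:RE}
 \sum_{i\in I}(X_i^\top u)^2\ge|u|^2/16\qquad\text{whenever $u$ has at most $\epsilon^2n$ nonzero entries.}
\end{equation}

\paragraph{Step 2: The norm of $\beta$.}
Write $\Pi\propto e^{-\mathcal H}$, where $\mathcal H(b)=\sum_i\ell_i(X_i^\top b)+\sum_jU(b_j)$. Let $\mathbf b_0=(b_0,\dots,b_0)$ with $U(b_0)<\infty$. Integrating $e^{-(\mathcal H(b)+\mathcal H(\mathbf b_0))/2}\le e^{-\mathcal H((b+\mathbf b_0)/2)}$ over $b$ gives
\[
 \av{e^{(\mathcal H(\beta)-\mathcal H(\mathbf b_0))/2}}\le2^p.
\]
We have $U(t)\ge c|t|-C$ and $\ell\ge0$, and $\mathcal H(\mathbf b_0)$ is controlled by \eqref{eq:loss}. Therefore
\begin{equation}\label{eq:energy}
 \|\beta\|_1+\sum_i\ell_i(\theta_i)\quad\text{is $\Op(n)$, and is at most $Cn$ w.o.p.}
\end{equation}

W.o.p., the set $I_0=\{i:\ell_i(0)\le C\}$ has at least $n/2$ elements. For $i\in I_0$ we have $\ell_i'(1)-\ell_i'(-1)\ge2c$. So there is an $\cF$-measurable sign $\varsigma_i$ with $\varsigma_i\ell_i'(\varsigma_i)\ge c$. Convexity then gives $(\varsigma_it)_+\le1+\ell_i(t)/c$ for all $t$.

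Let $X'=XP+\theta'\bs^\top/|\bs|^2$, where $\theta'$ is an independent copy of $\theta_\star$. Then $X'$ has the law of $X$ and is independent of $\cF$. By \eqref{eq:energy}, w.o.p.\ $|\bs^\top\beta|\le Cn$, so $|(X-X')\beta|\le C\sqrt n$. Using \eqref{eq:energy} again, we get $\sum_{i\in I_0}(\varsigma_iX_i'^\top\beta)_+\le Cn$.

If $\beta/|\beta|\notin\mathcal T$, then $|\beta|\le\|\beta\|_1/(\epsilon\sqrt n)\le C\sqrt n$. Otherwise, use \eqref{eq:ULLN} given $\cF$, with $G_i=\sqrt nX_i'$ and $\phi_i(t)=(\varsigma_it)_+1_{\{i\in I_0\}}$. Since $\frac12\E Z_+>0.19$, the last sum is at least $0.09\sqrt n|\beta|$. In both cases $|\beta|\le C_0\sqrt n$ w.o.p. On the exceptional event we use $|\beta|\le\|\beta\|_1\prec n$. Hence $\beta\prec\sqrt n$.

\paragraph{Step 3: One coordinate.}
Suppose $U$ is smooth and finite, with minimum at $b_0$. Let $b_1>b_0$ satisfy $U(b_1)=U(b_0)+1$, and let $M\ge|b_0|+|b_1|$. We claim that
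\begin{equation}\label{eq:1D}
 \int_{-M}^M\phi^2e^{-U}\le C(M)\int_{-M}^M(\phi'^2+U''\phi^2)e^{-U}.
\end{equation}
Normalize $U(b_0)=0$, and let $N$ be the integral on the right. On $[b_0,b_1]$ we have $e^{-U}\ge1/e$, and $\int_{b_0}^{b_1}U''=U'(b_1)\ge1/(2M)$. So $\min_{[b_0,b_1]}\phi^2\le2eMN$, and Cauchy--Schwarz gives $\phi(b_0)^2\le8eMN$. For $|t|\le M$, unimodality and Cauchy--Schwarz give $(\phi(t)-\phi(b_0))^2e^{-U(t)}\le2MN$. This proves \eqref{eq:1D}.

\paragraph{Step 4: The Poincar\'e constant.}
Let $\mathcal G=\{b:|b|\le C_0\sqrt n\}$. Fix data for which $\|X\|\le C$, $\sum_i\ell_i(0)\le Cn$, $\Pi(\mathcal G^c)<\min(\frac12,\frac1{4C_*})$, and \eqref{eq:RE} holds. By Steps 1 and 2 this is the case w.o.p.

We may replace $\mu$ by $\mu*\mathcal N(0,\zeta)$ and let $\zeta\to0$ at the end. Indeed, the posteriors converge in total variation, and Poincar\'e inequalities pass to the limit. The smoothed priors have a common bound $Ce^{-c|t|}$ and maxima bounded below, so their points $b_0,b_1$ stay bounded. We therefore assume that $U$ is smooth and finite.

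For $b\in\R^p$, let $W_j(t)$ be the negative log-likelihood at $b$ with $b_j$ replaced by $t$. It does not depend on $b_j$. It satisfies $0\le W_j''\le C$ and $|W_j'(0)|\le|\Xj^\top s(b)|+C|b_j|$. Define
\[
 J(b)=\{j:|b_j|\le M,\ |W_j'(0)|\le M\},\qquad I(b)=\{i:|X_i^\top b|\le M,\ \ell_i(0)\le M\}.
\]
For a large constant $M$, Markov's inequality gives $|J(b)^c|\le\min(\epsilon^2n,p/2)$ and $|I(b)|\ge3n/4$ for all $b\in\mathcal G$.

Let $\mathcal L=\Delta-\nabla\mathcal H\cdot\nabla$, let $\psi\in\mathcal C_c^\infty(\R^p)$, and put $\phi=\nabla\psi$. Bochner's formula gives
\[
 \av{(\mathcal L\psi)^2}=\av{|\nabla^2\psi|^2+\phi^\top\nabla^2\mathcal H\,\phi}\ge\sum_j\av{(\partial_j\phi_j)^2+U''(\beta_j)\phi_j^2}+\sum_i\av{\ell_i''(\theta_i)(X_i^\top\phi)^2}.
\]
In the $j$-th term of the first sum, condition on $\beta_{-j}$. If $|W_j'(0)|\le M$, then $W_j$ has bounded oscillation on $[-M,M]$, so \eqref{eq:1D} holds for the conditional law. Otherwise we discard the term, which is non-negative. Hence
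\[
 \av{(\mathcal L\psi)^2}\ge c\,\Big\langle\sum_{j\in J(\beta)}\phi_j^2+\sum_{i\in I(\beta)}(X_i^\top\phi)^2\Big\rangle\ge c_1\av{1_{\mathcal G}|\phi|^2}.
\]
The last step uses \eqref{eq:RE}, which gives $|\phi_{J^c}|\le4\big(\sum_{i\in I}(X_i^\top\phi)^2\big)^{1/2}+4\|X\||\phi_J|$ on $\mathcal G$.

We also have $\av{|\phi|^2}\le C_\Pi\av{(\mathcal L\psi)^2}$, since $\av{|\phi|^2}=-\Cov_\Pi(\psi,\mathcal L\psi)$. So for $1$-Lipschitz $F$,
\[
 |\av{F\mathcal L\psi}|\le\av{|\phi|}\le\Big(c_1^{-1/2}+\sqrt{C_\Pi\Pi(\mathcal G^c)}\Big)\av{(\mathcal L\psi)^2}^{1/2}.
\]
The functions $\mathcal L\psi$ are dense among the centered functions in $L^2(\Pi)$ \cite{CFM}. Thus $\Var_\Pi F\le2/c_1+2C_\Pi\Pi(\mathcal G^c)$. Milman's theorem shows that $C_\Pi$ is finite and that $C_\Pi\le2C_*/c_1+C_\Pi/2$. Hence $C_\Pi\le C$ w.o.p. On the exceptional event, Milman's theorem still gives $C_\Pi\le C_*\av{|\beta|^2}\prec n$. So $C_\Pi\prec1$.

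\paragraph{Step 5: The variance.}
Return to the original prior, with the same data and $M$ large. If $|W_j'(0)|\le M$, the conditional density of $\beta_j$ given $\beta_{-j}$ is at most $C$ on $[-M,M]$. So $\Pi(j\in J(\beta),\,|\tb_j|\le t)\le Ct$. Since $\av{|J(\beta)|}\ge p/4$, we get $\av{|\tb|^2}\ge t^2(p/4-Ctp)$. This is at least $cn$ for a small constant $t$. \qed

\subsection{Proof of Proposition \ref{prop:order}}

Each of the six quantities in \eqref{eq:order} has gradient $\Op(n^{-1/2})$ in $\beta$. For $\tr D$ this uses $|\ell'''|\le K$. By \eqref{eq:PIq}, each is within $\Op(n^{-1/2})$ of its posterior mean.

Now perturb $X$ in a direction $M$ with $M=MP$ and $|M|=1$, keeping $y$ fixed. For $F=F(\beta,\theta)$,
\[
 \partial_M\av F=\av{\nabla_\theta F^\top M\beta}+\Cov_\Pi(F,s^\top M\beta).
\]
The gradient of $s^\top M\beta$ in $\beta$ has norm at most $|s|+K\|X\||\beta|$, which is $\Op(\sqrt n)$ and does not depend on $M$. We bound the covariance by Cauchy--Schwarz and two uses of the Poincar\'e inequality. This gives a random variable $\Lambda\prec\sqrt n$, not depending on $F$ or $M$, such that
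\[
 |\partial_M\av F|\le\Lambda\,\av{|\nabla_\beta F|^2+|\nabla_\theta F|^2}^{1/2}.
\]
Take $F=w^\top\beta$ and $F=w^\top s$ for unit vectors $w$. This gives $\sup_M(|\partial_Mm|+|\partial_Mg|)\prec\sqrt n$. For $F=|\beta|^2$, $|s|^2$ or $\tr D$, we get $\sup_M|\partial_M\av F|\prec n$. So the six posterior means have gradient $\Op(1)$ in $XP$. By the first inequality in \eqref{eq:gauss}, which extends to locally Lipschitz functions, they are within $\Op(n^{-1/2})$ of their conditional expectations given $\cF$.

By Proposition \ref{prop:PI}, w.o.p.\ the six quantities are bounded by a constant and the third is at least $c$. Let $\vartheta_\circ$ be the projection of the vector of conditional expectations onto the corresponding box. The projection is $1$-Lipschitz, so \eqref{eq:order} holds. \qed

\section{Stability of the fixed point equations: Proof of Proposition \ref{prop:stab}}

For a quantity indexed by $l=1,2$, write $\Delta$ for its value at $1$ minus its value at $2$.

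\subsection{A transport inequality}

The next lemma starts from the identity behind Talagrand's transport inequality \cite{Tal96}. It keeps a term that is usually discarded. Its infinitesimal form is related to the improved Poincar\'e inequality in the proof of the (B) theorem \cite{CFM}.

\begin{lemma}\label{lem:transport}
Let $U$ be convex. For $l=1,2$, let $\eta_l\propto e^{-U(t)+h_lt-r_lt^2/2}$ be a probability density with $r_l>0$, mean $m_l$ and variance $v_l$. Let $T$ be the increasing map that sends $\eta_1$ to $\eta_2$, and put
\[
 \cB=\int\big[U(T(t))-U(t)-U'(t)(T(t)-t)\big]\,d\eta_1\ge0.
\]
Then
\[
 \Delta(h-rm)\,\Delta m\ge\tfrac12\Delta(rv)\,\Delta\log v+\cB.
\]
\end{lemma}
\begin{proof}
Write $\eta_1=e^{-\Phi}$ and $\varphi(x)=x-1-\log x\ge0$. The map $T$ is $\mathcal C^1$ on the interior of the common support, and $\eta_2(T)T'=\eta_1$. So $\KL(\eta_2\|\eta_1)=\int[\Phi(T)-\Phi-\log T']\,d\eta_1$. Integrating the term $\Phi'(t)(T-t)$ by parts gives
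\[
 \KL(\eta_2\|\eta_1)=\cB+\frac{r_1}2\int(T-t)^2d\eta_1+\int\varphi(T')\,d\eta_1.
\]
To justify this, work on compact subintervals and use monotone convergence. The boundary term $(T-t)\eta_1$ vanishes at a finite endpoint, because $T$ fixes that endpoint. At an infinite endpoint it vanishes along a sequence, because it is integrable.

Let $c_T=\Cov_{\eta_1}(t,T)\in(0,\sqrt{v_1v_2}]$, and let $\sk$ be the Stein kernel of $\eta_1$. By Lemma \ref{lem:kernel}, $r_1\sk\le1$, $\int\sk\,d\eta_1=v_1$ and $\int\sk T'd\eta_1=c_T$. Jensen's inequality gives
\[
 \int\varphi(T')\,d\eta_1\ge r_1\int\sk\,\varphi(T')\,d\eta_1\ge r_1v_1\varphi(c_T/v_1).
\]
Also $\int(T-t)^2d\eta_1=(\Delta m)^2+v_1+v_2-2c_T$. The terms linear in $c_T$ cancel, and $c_T\le\sqrt{v_1v_2}$ gives
\[
 \KL(\eta_2\|\eta_1)\ge\cB+\frac{r_1}2\big[(\Delta m)^2-\Delta v+v_1\Delta\log v\big].
\]
Add the same inequality with the indices exchanged, dropping its term $\cB$. The left sides sum to $\Delta h\,\Delta m-\frac12\Delta r\,\Delta(m^2+v)$. Rearranging proves the lemma.
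\end{proof}

\subsection{Comparison of two approximate solutions}

Let $\vartheta_1,\vartheta_2\in\cK$ be $\epsilon$-solutions, evaluated with the same $(B_\star,Z,\Theta_\star,Y,G)$. By compactness we may assume that $\epsilon$ is small, so $\hat V_l\ge c$. Let $h=\nu B_\star+\tau Z$ and $\omega=R\Theta_\star+aG$. We bound
\[
 \mathcal I=\kappa\,\E\big[\Delta(h-r\sm)\,\Delta\sm\big]-\E\big[\Delta\sg\,\Delta(\omega+V\sg)\big]
\]
from below and from above.

\paragraph{Lower bound.}
For fixed $r_1,r_2>0$, the expression
\[
 \Delta(rv)\,\Delta\log v=r_1v_1\log(v_1/v_2)+r_2v_2\log(v_2/v_1)
\]
is convex and $1$-homogeneous in $(v_1,v_2)$. Lemma \ref{lem:transport} for the prior and Jensen's inequality give
\[
 \kappa\,\E[\Delta(h-r\sm)\Delta\sm]\ge\tfrac12\Delta(r\hat V)\,\Delta\log\hat V.
\]
Next apply the lemma to the measures $\rho_{Y,\omega_l,V_l}$, that is, with $U=\ell(Y,\cdot)$ and parameters $(\omega/V,1/V)$. From now on $\cB$ refers to this pair. By \eqref{eq:scalar}, the expected variance is $W=V(1-V\hat r)>0$. So
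\[
 -\E[\Delta\sg\,\Delta(\omega+V\sg)]\ge\tfrac12\Delta(W/V)\Delta\log W+\E\cB\ge-\tfrac12\Delta(\hat rV)\Delta\log V+\E\cB.
\]
The second step uses $\Delta(W/V)\,\Delta\log(W/V)\ge0$. Hence
\begin{equation}\label{eq:Ilow}
 \mathcal I\ge\E\cB+\tfrac12\big[\Delta(r\hat V)\Delta\log\hat V-\Delta(\hat rV)\Delta\log V\big].
\end{equation}

\paragraph{Upper bound.}
Put $\sm^\perp=\sm-\hat RB_\star$, so that $h-r\sm=(\nu-r\hat R)B_\star+\tau Z-r\sm^\perp$. Gaussian integration by parts and \eqref{eq:scalar} give $\kappa\E[Z\sm]=\tau\hat V$ and $\E[G\sg]=-a\hat r$. Cauchy--Schwarz, applied to the cross terms, gives
\[
 \kappa\,\E[\Delta(r\sm^\perp)\Delta\sm^\perp]\ge\Delta(r\hat a)\Delta\hat a,\qquad\E[\Delta\sg\,\Delta(V\sg)]\ge\Delta\hat\tau\,\Delta(V\hat\tau).
\]
Therefore
\begin{equation}\label{eq:Iup}
\begin{split}
 \mathcal I\le{}&\kappa\gamma^2\big[\Delta(\nu-r\hat R)\Delta\hat R-\Delta\hat\lambda\,\Delta R\big]+\big[\Delta\tau\,\Delta(\tau\hat V)-\Delta\hat\tau\,\Delta(V\hat\tau)\big]\\
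 &+\big[\Delta a\,\Delta(a\hat r)-\Delta\hat a\,\Delta(r\hat a)\big].
\end{split}
\end{equation}
Every bracket in \eqref{eq:Ilow} and \eqref{eq:Iup} vanishes when the hats are removed. Each factor is $O(|\Delta\vartheta|+\epsilon)$, and it changes by $O(\epsilon)$ when its hats are removed. Hence
\begin{equation}\label{eq:Bup}
 \E\cB\le C\epsilon\,(|\Delta\vartheta|+\epsilon).
\end{equation}

\paragraph{Strict convexity.}
For a large constant $M$, the event
\[
 \Omega=\{\ell(Y,0)\le M,\ 1/K_0\le|\Theta_\star|\le M,\ |G|\le1\}
\]
has probability at least $c$. On $\Omega$, let $\rho_l$ and $F_l$ be the densities and distribution functions of the two measures. By \eqref{eq:dens},
\[
 |F_1(t)-F_2(t)|=|F_2(T(t))-F_2(t)|\le C\min(|T(t)-t|,1).
\]
Since $\ell''\ge c$ on $[-2,2]$ and $\rho_1\ge c$ on $[-1,1]$,
\[
 \cB\ge c\int_{-1}^1\min(|T(t)-t|,1)^2dt\ge c\int_{-1}^1(F_1-F_2)^2dt.
\]
The function $\psi=\log(\rho_1/\rho_2)$ is a quadratic polynomial. Let $N$ be the norm of its coefficient vector, and put $\chi(t)=1-t^2$. As $\psi\,(\rho_1-\rho_2)\ge\psi^2\min(\rho_1,\rho_2)$,
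\[
 cN^2\le\int_{-1}^1\chi\psi\,(\rho_1-\rho_2)=-\int_{-1}^1(\chi\psi)'(F_1-F_2)\le CN\sqrt{\cB}.
\]
Two of the coefficients of $\psi$ are $\Delta(\omega/V)$ and $-\frac12\Delta(1/V)$. So $\cB\ge c\big((\Delta\omega)^2+(\Delta V)^2\big)$ on $\Omega$. Now $\Delta\omega=\Theta_\star\Delta R+G\Delta a$, and $\Omega$ is symmetric in $G$. It follows that
\[
 \E\cB\ge c\,d^2,\qquad d=|\Delta R|+|\Delta a|+|\Delta V|.
\]
By the polynomial bounds, $(\hat\lambda,\hat\tau,\hat r)$ is a Lipschitz function of $(R,a,V)$. This needs only a fixed number $q_0$ of moments. So $|\Delta\vartheta|\le C(d+\epsilon)$. With \eqref{eq:Bup} we obtain $d^2\le C\epsilon(d+\epsilon)$, and therefore $|\Delta\vartheta|\le C\epsilon$. \qed

\section{Lower bounds}\label{app:lower}

Throughout this appendix, $\Sigma=\Cov_\Pi(\beta)$.

\subsection{Proof of Theorem \ref{thm:quenched}(b)}

\paragraph{One pair.}
We show that, for $j\ne l$,
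\begin{equation}\label{eq:pair}
 \Sigma_{jl}\prec n^{-1/2},\qquad\E\Sigma_{jl}^2\ge c/n.
\end{equation}
Label the pair $\{1,2\}$, and use the entries of $\vartheta_\circ$. By \eqref{eq:master}, $\beta_j\prec1$ and Cauchy--Schwarz, every polynomial moment of $\Pi_{\{1,2\}}$ is within $\Op(n^{-1/2})$ of that of $\mu_{h_1,r}\otimes\mu_{h_2,r}$. This gives the first bound.

Orthonormalize the vectors $u_1,u_2$ of Section \ref{app:col}. This moves them by $O(1/n)$, so the estimates of that section still hold, and $x_1,x_2$ become independent. Let $\bar g$ be the average of $g$ over $(x_1,x_2)$, and let $Q$ be the orthogonal projection of $\R^n$ onto $\bar g^\perp$. Then $Qg\prec1$.

Integrate by parts in $x_1$ and $x_2$, and write $\cum$ for joint cumulants under $\Pi$. With $w$ running over an orthonormal basis of the range of $Q$,
\[
 n^2\,\E[\Sigma_{12}\,x_1^\top Qx_2]=\E\sum_w\big[\cum(\beta_1,\beta_2,z_1w^\top s,z_2w^\top s)-\cum(\beta_1,\beta_2,z_1z_2\,w^\top Dw)\big].
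\]
Expand the fourth cumulant in moments. The terms in which both factors $w^\top s$ lie in the same posterior expectation sum to $\cum(\beta_1,\beta_2,z_1z_2|Qs|^2)$. After summing over $w$, every other term has the form $\Op(1)\av{\zeta Qs}^\top\av{\zeta'Qs}$ with $\zeta,\zeta'\prec1$. This is $\Op(1)$, by \eqref{eq:HS} and $Qg\prec1$.

Moreover, $|Qs|^2-\tr(QD)=-nr+\Op(\sqrt n)$. The comparison of moments and \eqref{eq:xz} give $\cum(\beta_1,\beta_2,z_1z_2)=\sv(h_1,r)\sv(h_2,r)+\Op(n^{-1/2})$. Thus
\[
 -n\,\E[\Sigma_{12}\,x_1^\top Qx_2]=\E[r\,\sv(h_1,r)\sv(h_2,r)]+O(n^{-1/2})\ge c.
\]
Since $\E(x_1^\top Qx_2)^2\le1/n$, Cauchy--Schwarz completes the proof of \eqref{eq:pair}.

\paragraph{A quadratic statistic.}
Split $S$ into two nearly equal parts $S_1,S_2$, and let $A=\Sigma_{S_1S_2}$. By \eqref{eq:pair}, $\E|A|^2\ge ck^2/n$ and $\E|A|^4\le Ck^4/n^2$. By the Paley--Zygmund inequality and Proposition \ref{prop:PI}, with probability at least $c$ we have both $|A|^2\ge ck^2/n$ and $C_\Pi\le C$. Work on this event.

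The statistic $T=\tb_{S_1}^\top A\tb_{S_2}/|A|$ has mean $|A|$ under $\Pi_S$, and mean zero under $\Pi'=\Pi_{S_1}\otimes\Pi_{S_2}$. Both measures have Poincar\'e constant at most $C_\Pi$, so $T$ has variance at most $2C_\Pi^2$ under each. By Cauchy--Schwarz,
\[
 |A|^2=\Big(\int(T-|A|/2)\,d(\Pi_S-\Pi')\Big)^2\le H^2(\Pi_S,\Pi')\,\big(8C_\Pi^2+|A|^2\big).
\]
So $H^2(\Pi_S,\Pi')\ge c\min(1,k^2/n)$. For any product measure $Q$, the triangle inequality and the contraction of $H$ under marginals give $H(\Pi_S,\Pi')\le3H(\Pi_S,Q)$. This proves the claim. \qed

\subsection{Proof of Theorem \ref{thm:annealed}(b)}

Here $\Sigma=(I+X^\top X)^{-1}$ and $\bs=\mathbf 1$. Given $X$ alone, $\beta$ is Gaussian with mean $(I-\Sigma)\mathbf 1$ and covariance $2\Sigma-\Sigma^2\preceq I$. The law of $\Sigma$ is invariant under orthogonal conjugation. So for some numbers $A$ and $B$,
\[
 \Cov(\Sigma_{ab},\Sigma_{cd})=A\,\delta_{ab}\delta_{cd}+B\,(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}).
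\]
From $\Var(\tr\Sigma)\ge0$ we get $A\ge-2B/p$. Also
\[
 (p+1-2/p)B=\E\big[p^{-1}\tr\Sigma^2-(p^{-1}\tr\Sigma)^2\big],
\]
which has a positive limit because the Marchenko--Pastur law is not a point mass. Hence $A+B\ge c/n$. The unconditional covariance of $\beta$ is a multiple of $I$ plus $(A+B)\mathbf 1\mathbf 1^\top$.

Let $u=\mathbf 1_S/\sqrt k$, and let $u'$ be a unit vector supported on $S$ and orthogonal to $\mathbf 1$. Then
\[
 \Var(u^\top\beta)-\Var(u'^\top\beta)=k(A+B)\ge ck/n.
\]
The $\bar\mu_j$ are all the same Gaussian, so these two variances are equal under $\bigotimes_{j\in S}\bar\mu_j$. Both statistics have bounded fourth central moments under both laws, since $X\mapsto w^\top\Sigma\mathbf 1$ is $\sqrt p$-Lipschitz for every unit vector $w$. Write a variance as half the mean squared difference of two independent copies. Cauchy--Schwarz then shows that each variance differs between the two laws by at most $C\sqrt{\TV}$. Therefore $\TV\ge c(k/n)^2$. \qed

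\end{document}
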